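\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\items}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Tight maximin fair allocation of indivisible items to two groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study approximate \emph{maximin share} (MMS) allocations of indivisible goods to two groups of agents, where all members of a group enjoy the bundle of their group. Suksompong characterized the group sizes for which a positive fraction of the MMS can be guaranteed, and left the optimal fractions open. For a group of $n$ agents and a single agent with additive valuations, the known bounds were of orders $\frac{1}{n}$ and $\frac{1}{\sqrt n}$. We show that the optimal ratio is $(1+o(1))\sqrt{2/n}$. For subadditive valuations and every $n\ge 272$, we show that it is exactly $\frac1K$, where $K$ is the largest integer with $K(K-1)\le n$. For groups of sizes $(3,2)$ and $(5,1)$ we show that a $\frac12$-MMS allocation always exists, even for subadditive valuations. The known ratios, for additive valuations, were $\frac1{16}$ and $\frac13$, and $\frac12$ is best possible. We also determine the optimal ratios for all smaller groups.
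\end{abstract}

\section{Introduction}

We study the division of a set of indivisible goods between two groups of agents, such as two families or two departments. Each group receives a bundle, and every member of the group evaluates the whole bundle according to her own valuation function. Members of the same group may disagree, and we want the outcome to be fair to each of them.

Our fairness benchmark is the \emph{maximin share} (MMS). This is the value that an agent can secure if she cuts the items into one bundle per group, and her group is left with the bundle that she likes least. A $\rho$-MMS allocation gives every agent at least $\rho$ times this value.

Suksompong~\cite{S18} introduced this problem for additive valuations. He showed that for group sizes $n_1\ge n_2$, a ratio $\rho>0$ can be guaranteed precisely when $n_2=1$ or $(n_1,n_2)\in\{(2,2),(3,2)\}$. In each of these cases except $(1,1)$, his lower and upper bounds on the optimal ratio differ. The gap is widest for the only infinite family, a group of $n$ agents facing a single agent. There he proved a guarantee of $\frac{2}{n+1}$, and gave an example in which the ratio is about $\sqrt{2/n}$.

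We show that this example is asymptotically the worst one, and that for infinitely many $n$ it is exactly the worst one. Our positive results for two groups extend to subadditive valuations, and for this class we obtain the exact ratio for every $n\ge 272$. Moreover, only the single agent needs to suffer a ratio that deteriorates with $n$. Every member of the large group receives a constant fraction of her MMS.

For small groups, we determine the optimal ratio for sizes $(3,2)$, $(5,1)$ and all smaller sizes, for both classes of valuations. Table~\ref{tab:results} summarizes these results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cc|c|c}
 & \multicolumn{2}{c|}{additive, bounds of \cite{S18}} & \multicolumn{2}{c}{optimal ratio}\\
group sizes & lower & upper & additive & subadditive\\ \hline
$(2,1)$ & $2/3$ & $3/4$ & $2/3$ & $1/2$\\
$(n,1)$, $3\le n\le 5$ & $2/(n+1)$ & $3/4$ & $1/2$ & $1/2$\\
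$(2,2)$ & $1/8$ & $1/2$ & $1/2$ & $1/2$\\
$(3,2)$ & $1/16$ & $1/2$ & $1/2$ & $1/2$\\
$(n,1)$, $n\to\infty$ & $2/(n+1)$ & $\sim\sqrt{2/n}$ & $\sim\sqrt{2/n}$ & $\sim 1/\sqrt{n}$
\end{tabular}
\caption{Approximation ratios for two groups. Corollary~\ref{cor:exact} gives the precise form of the last row. The additive value for $(2,2)$ also follows from~\cite{GY25}.}
\label{tab:results}
\end{table}

Finally, we consider one group of $n$ agents together with any number of single agents, all with additive valuations. We show that a $\frac{1}{12\sqrt n}$-MMS allocation exists, regardless of the number of groups. For every fixed number of groups, the order $\frac1{\sqrt n}$ is best possible.

\subsection{Related Work}

The maximin share was introduced in~\cite{B11} for individual agents, that is, groups of size one. For additive valuations, MMS allocations exist for two agents but may fail to exist for three~\cite{KPW18}, and the optimal ratio for three agents is $\frac{39}{40}$~\cite{LZH26}. For XOS valuations, and hence for subadditive ones, no ratio above $\frac12$ is possible even for two agents~\cite{GHSSY18}. The ratio $\frac12$ is attained for up to four subadditive agents~\cite{CCMS25}. Like that work, we repeatedly use the fact that when an MMS bundle is cut in two, one of the parts keeps half of its value.

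The work closest to ours is~\cite{S18}. In addition to the bounds in Table~\ref{tab:results}, it considers one group of $n$ agents and $k-1$ single agents, and proves a guarantee of order $\frac{1}{n+k}$. Our negative examples for a large group are the example of~\cite{S18} and two variations on it.

Envy-freeness up to one item (EF1) for groups was studied in~\cite{KSV20}. It was shown there that for binary valuations, the maximal sizes for which EF1 can be guaranteed are $(5,1)$ and $(3,2)$. For additive valuations and sizes $(2,2)$, EF1 allocations exist~\cite{GY25}. With two groups and additive valuations, EF1 implies $\frac12$-MMS (see~\cite{SS19}), and this already gives the additive entry for $(2,2)$ in Table~\ref{tab:results}.

When both groups are large, no positive fraction of the MMS can be guaranteed to all agents. Two relaxations have been studied: satisfying only a fraction of each group~\cite{SS19}, and defining the share by partitions into more bundles than there are groups~\cite{MS24}. We keep the original requirement.

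\subsection{Definitions, Notation and Preliminaries}
\label{sec:prelim}

There is a finite set $\items$ of items and there are $k$ groups of agents. We have $k=2$ except in Sections~\ref{sec:several} and~\ref{sec:severalproof}. Every agent has a valuation function $v:2^{\items}\to\mathbb{R}_{\ge0}$ that is monotone and satisfies $v(\emptyset)=0$. It is \emph{additive} if $v(S)=\sum_{e\in S}v(e)$ for all $S$, it is \emph{XOS} if it is a maximum of additive valuations, and it is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S$ and $T$. Each of these classes is contained in the next. An allocation is a partition $(A_1,\ldots,A_k)$ of $\items$, where group $j$ receives $A_j$. Parts of a partition may be empty.

\begin{definition}
The maximin share of an agent with valuation $v$ is
$$MMS(v):=\max_{(B_1,\ldots,B_k)}\ \min_j v(B_j),$$
where the maximum is over partitions of $\items$ into $k$ bundles. An allocation is a $\rho$-MMS allocation if $v(A_j)\ge\rho\cdot MMS(v)$ for every group $j$ and every agent in it, where $v$ is the valuation of that agent.
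\end{definition}

\begin{definition}
We denote by $\rho_A(n_1,n_2)$ the supremum of those $\rho$ for which every instance with additive valuations and two groups of sizes at most $n_1$ and $n_2$ has a $\rho$-MMS allocation. The same quantity for subadditive valuations is denoted by $\rho_S(n_1,n_2)$.
\end{definition}

When proving positive results we ignore agents whose MMS is~$0$, and scale all other valuations so that the MMS is~$1$. For every agent we fix a partition into $k$ bundles of value at least~$1$, and call them her \emph{MMS bundles}.

Given a target $\rho$, we say that an agent \emph{vetoes} a set $R$ if $v(\items\setminus R)<\rho$. That is, she misses her target if $R$ goes to the other group. An agent who does not veto $R$ does not veto any subset of $R$.

\begin{proposition}
\label{pro:basic}
Let $v$ be subadditive, and let $T$ be a set with $v(T)\ge2\rho$.
\begin{enumerate}
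\item There are no disjoint sets $R$ and $R'$ with $v(T\setminus R)<\rho$ and $v(T\setminus R')<\rho$. In particular, if $\rho\le\frac12$ then no agent vetoes two disjoint sets.
\item Let $r\ge2$ be an integer, and let $Z$ contain each item independently with probability $\frac1r$. Then $\Pr[v(T\setminus Z)<\rho]\le\frac1r$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first part holds because $T=(T\setminus R)\cup(T\setminus R')$. For the second part, place each item independently in one of $r$ sets $Z_1,\ldots,Z_r$, chosen uniformly. Every $Z_j$ is distributed as $Z$, and by the first part at most one of them satisfies $v(T\setminus Z_j)<\rho$.
\end{proof}

We shall use three classical results. In the first two, $x_1,\ldots,x_m$ are independent $0/1$ random variables.

\begin{itemize}
\item \emph{Harris's inequality}~\cite{H60}. If events $F_1,\ldots,F_t$ are all increasing, or all decreasing, then $\Pr[\bigcap_iF_i]\ge\prod_i\Pr[F_i]$.
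\item \emph{The Efron--Stein inequality}~\cite{ES81}, in the following special case. Suppose that $x_j$ has standard deviation $\sigma_j>0$ for every $j$. For an increasing event $F$, let $I_j(F)=\Pr[F\mid x_j=1]-\Pr[F\mid x_j=0]$. Then $\Pr[F](1-\Pr[F])\le\sum_j\sigma_j^2I_j(F)$.
\item \emph{The Borsuk--Ulam theorem}. Every continuous map $f$ from the unit sphere $S^d\subset\mathbb{R}^{d+1}$ to $\mathbb{R}^d$ that satisfies $f(-z)=-f(z)$ has a zero.
\end{itemize}

\section{Allocation Algorithms}
\label{sec:algorithms}

This section describes our allocation procedures, their guarantees, and the corresponding negative examples. The proofs of its theorems and propositions are given in Section~\ref{sec:analysis}. Our concern is existence, and we do not claim that the procedures run in polynomial time.

\subsection{Color and choose}
\label{sec:color}

Suppose that a group of $n$ agents faces a single agent. In \emph{color and choose}, the large group partitions the items into $K$ color classes, none of which is vetoed by any of its members. The single agent takes the class that she prefers, and the large group keeps the rest. We would like $K$ to be small.

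A member who cares about only two items merely requires that they get different colors, so she acts as an edge of a graph. With $\binom{K+1}{2}$ such members one can form a clique on $K+1$ items, and then $K$ colors are not enough. We show that with a small constant target, general subadditive members are no more restrictive than edges, in the sense that $K$ colors suffice for any smaller number of members (Lemma~\ref{lem:color}).

If the single agent is only subadditive, her two MMS bundles together may be worth no more than one of them. We then restrict her to one of her MMS bundles. This allows us to disregard half of the members of the large group.

\begin{theorem}
\label{thm:large}
Let $K\ge9$ be an integer, and consider a group of $n$ agents and a single agent.
\begin{enumerate}
\item If the valuations are additive and $n<\binom{K+1}{2}$, then some allocation gives the single agent at least $\frac2K$ of her MMS, and every other agent at least $\frac1{17}$ of her MMS.
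\item If the valuations are subadditive and $n<K(K+1)$, then some allocation gives the single agent at least $\frac1K$ of her MMS, and every other agent at least $\frac1{17}$ of her MMS.
\end{enumerate}
\end{theorem}

The first of the following two bounds comes from the example of~\cite{S18}.

\begin{proposition}
\label{pro:large}
Let $K\ge2$ be an integer. If $n\ge\binom K2$ then $\rho_A(n,1)\le\frac{1}{\lfloor K/2\rfloor}$. If $n\ge K(K-1)$ then $\rho_S(n,1)\le\frac1K$, and this holds even for XOS valuations.
\end{proposition}

Combining Theorem~\ref{thm:large} and Proposition~\ref{pro:large} gives our main result.

\begin{corollary}
\label{cor:exact}
\begin{enumerate}
\item Let $n\ge561$, and let $K$ be the largest integer with $\binom K2\le n$. Then
$$\frac2K\le\rho_A(n,1)\le\frac{1}{\lfloor K/2\rfloor}.$$
Hence $\rho_A(n,1)=\sqrt{2/n}+O(1/n)$, and $\rho_A(n,1)=\frac2K$ whenever $K$ is even.
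\item Let $n\ge272$, and let $K$ be the largest integer with $K(K-1)\le n$. Then $\rho_S(n,1)=\frac1K$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case $K\ge34$, and in the second case $K\ge17$. So in both cases the ratio that Theorem~\ref{thm:large} gives to the single agent is at most $\frac1{17}$, and all agents receive at least that ratio.
\end{proof}

Some exact values remain undetermined. For additive valuations and odd $K$, we only know that the ratio lies between $\frac2K$ and $\frac2{K-1}$. We also do not determine $\rho_A(n,1)$ for $6\le n\le560$, nor $\rho_S(n,1)$ for $6\le n\le271$.

\subsection{Random halving}
\label{sec:halving}

For small groups our target is $\rho=\frac12$. In \emph{random halving}, the items are split into two sets by independent fair coins. An agent has two disjoint MMS bundles, so she vetoes a given side with probability at most $\frac14$. By Harris's inequality, two agents of the same group are then both satisfied with probability at least $\frac9{16}$, which is more than one half. Applying this within one MMS bundle of the single agent gives the following.

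\begin{theorem}
\label{thm:51}
For groups of sizes at most $5$ and $1$ with subadditive valuations, a $\frac12$-MMS allocation always exists.
\end{theorem}

The number $5$ cannot be increased, because $\rho_S(6,1)\le\frac13$ by Proposition~\ref{pro:large}.

\subsection{Random halving with four coins}
\label{sec:four}

For sizes $(3,2)$ the above argument narrowly fails. It shows that the two groups are satisfied with probabilities at least $\frac{27}{64}$ and $\frac{36}{64}$, and these sum to $\frac{63}{64}$. To gain the missing probability we change the distribution. Using the Borsuk--Ulam theorem, we find a product distribution in which every agent still fails with probability at most $\frac14$, but all except four items are allocated deterministically. The larger group has six MMS bundles, and their fate now depends on only four coins. This forces enough positive correlation between its members.

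\begin{theorem}
\label{thm:32}
For groups of sizes at most $3$ and $2$ with subadditive valuations, a $\frac12$-MMS allocation always exists.
\end{theorem}

The next proposition completes Table~\ref{tab:results}. Its new parts are the upper bounds for $(3,1)$ and $(2,1)$. The bound for $(1,1)$ is from~\cite{GHSSY18}, and the bound for $(2,2)$ and the lower bound for $(2,1)$ are from~\cite{S18}. We include short proofs of all of them.

\begin{proposition}
\label{pro:small}
Each of $\rho_S(1,1)$, $\rho_A(3,1)$ and $\rho_A(2,2)$ is at most $\frac12$. In addition, $\rho_A(2,1)=\frac23$.
\end{proposition}

\subsection{Several groups}
\label{sec:several}

Suppose now that there are $k$ groups, one with $n$ agents and the others with one agent each. We first serve those single agents who are satisfied by one item. We then set aside a random sample of the remaining items, of density about $\frac1{\sqrt n}$, and divide it among the remaining single agents by bag filling.

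\begin{theorem}
\label{thm:several}
For one group of $n$ agents and any number of single agents, all with additive valuations, a $\frac{1}{12\sqrt n}$-MMS allocation always exists.
\end{theorem}

\begin{proposition}
\label{pro:several}
Let $k\ge2$, and suppose that $t=\lfloor2\sqrt n/k^2\rfloor$ is positive. There is an instance with additive valuations, one group of at most $n$ agents and $k-1$ single agents, that has no $\rho$-MMS allocation with $\rho>\frac1t$.
\end{proposition}

\section{Analysis of the algorithms}
\label{sec:analysis}

\subsection{Color and choose}

We prove Theorem~\ref{thm:large}. The first step is to show that in a graph with few edges, the vertices of high degree can be colored so that all color classes are small.

\begin{lemma}
\label{lem:core}
Let $G$ be a simple graph with fewer than $\binom{K+1}{2}$ edges, and let $H$ be the set of its vertices of degree larger than $\frac K2$. Then the subgraph induced on $H$ has a proper coloring with $K$ colors in which every color is used at most six times.
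\end{lemma}

\begin{proof}
In a proper coloring with the fewest colors, every two classes are joined by an edge. Hence $G$ is $K$-colorable. Among the proper $K$-colorings of $H$, take one that minimizes $\sum_C\max(|C|-6,0)$, where $C$ ranges over the $K$ classes, including empty ones. Suppose for contradiction that some class $C^*$ has at least seven vertices.

Call a class \emph{small} if it has at most three vertices. Let $a$ be the number of small classes, and let $b=K-a$. Minimality has two consequences.
\begin{itemize}
\item Every vertex of $C^*$ has a neighbor in every small class. Otherwise we could move it to that class.
\item Every two small classes are joined by an edge. Otherwise we could merge them, and give the freed color to a vertex of $C^*$.
\end{itemize}
So the degrees in $G$ of the vertices of a small class sum to at least $7+(a-1)$. Every other class has at least four vertices, each of degree at least $\frac{K+1}{2}$. The sum of all degrees in $G$ is therefore at least
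$$a(a+6)+2b(K+1)=K^2+6K+b^2-4b\ge K^2+6K-4\ge K(K+1).$$
This contradicts the bound on the number of edges.
\end{proof}

\begin{lemma}
\label{lem:color}
Let $K\ge9$ and $\rho=\frac1{17}$. Given fewer than $\binom{K+1}{2}$ agents with subadditive valuations, $\items$ can be partitioned into $K$ classes so that none of these agents vetoes any class.
\end{lemma}

\begin{proof}
Call an agent an \emph{edge agent} if each of her two MMS bundles contains an item that she values at least $\rho$. For every edge agent, pick one such item from each bundle, and join the two items by an edge. This gives a simple graph $G$ on $\items$ with fewer than $\binom{K+1}{2}$ edges. In a proper coloring of $G$, every class misses an endpoint of every edge. So no edge agent vetoes a class.

We construct a random proper coloring of $G$. Color $H$ as in Lemma~\ref{lem:core}. Then go over the other items in a fixed order, and give each item a uniformly random color among those that do not yet appear on its neighbors. Such an item has at most $\lfloor K/2\rfloor$ neighbors, so at least $r=\lceil K/2\rceil$ colors are available to it.

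Fix a color $c$. Let $H_c$ be the set of items of $H$ with color $c$. This set is not random, and $|H_c|\le6$. Whatever the earlier choices are, an item outside $H$ gets color $c$ with conditional probability at most $\frac1r$. We can therefore couple the coloring with a set $Z$ that contains each item independently with probability $\frac1r$, so that the class of color $c$ is contained in $H_c\cup Z$.

Now fix an agent who is not an edge agent, with valuation $v$. She has an MMS bundle $D$ in which every item has value less than $\rho$. From $D\setminus H_c$, repeatedly remove an inclusion-minimal subset of value at least $2\rho$, until what remains has value less than $2\rho$. Let $T_1,\ldots,T_t$ be the removed sets. By minimality and subadditivity, $v(T_j)<3\rho$ for every $j$. Hence
$$1\le v(D)<6\rho+3\rho t+2\rho=\frac{3t+8}{17},$$
which implies that $t\ge4$.

If the agent vetoes the class of color $c$, then $v(T_j\setminus Z)<\rho$ for every $j$. These events are independent because the sets $T_j$ are disjoint, and each has probability at most $\frac1r$ by Proposition~\ref{pro:basic}. So the probability of this veto is at most $r^{-4}\le16/K^4$. By a union bound over agents and colors, the probability that some veto occurs is at most
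$$\binom{K+1}{2}\cdot K\cdot\frac{16}{K^4}=\frac{8(K+1)}{K^2},$$
which is less than $1$ for $K\ge9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
All vetoes refer to the target $\frac1{17}$.

For the first part, apply Lemma~\ref{lem:color} to the large group. The single agent is additive, so she values $\items$ at least $2$. Hence she values some class at least $\frac2K$. Give her this class, and give all other items to the large group.

For the second part, recall that no agent vetoes two disjoint sets. So one of the two MMS bundles of the single agent, say $X$, is vetoed by at most $\frac n2<\binom{K+1}{2}$ members of the large group. Apply Lemma~\ref{lem:color} to these members. By subadditivity, there is a class $C$ for which the single agent values $X\cap C$ at least $\frac1K$. No member of the large group vetoes $X\cap C$, since each of them either does not veto $X$ or does not veto $C$. Give $X\cap C$ to the single agent, and all other items to the large group.
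\end{proof}

\subsection{Negative examples for a large group}

\begin{proof}[Proof of Proposition~\ref{pro:large}]
A \emph{pair agent} is an additive agent who values two items at $1$ each, and all other items at $0$. Her MMS is $1$, and a positive ratio requires that her group receives one of her two items.

For the additive bound, take $K$ items, and let the large group consist of one pair agent for each of the $\binom K2$ pairs. The single agent values every item at $1$, so her MMS is $\lfloor K/2\rfloor$. If all pair agents get positive value, then she receives at most one item.

For the XOS bound, take disjoint sets $X_1$ and $X_2$ of $K$ items each. The large group has one pair agent for each of the $K(K-1)$ pairs that lie within $X_1$ or within $X_2$. The single agent has the valuation $v(S)=\max(|S\cap X_1|,|S\cap X_2|)$, so her MMS is $K$. If all pair agents get positive value, then she receives at most one item from each of $X_1$ and $X_2$, and her value is at most $1$.
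\end{proof}

\subsection{Random halving}

\begin{proof}[Proof of Theorem~\ref{thm:51}]
All vetoes refer to the target $\frac12$. No agent vetoes two disjoint sets, so some MMS bundle $X$ of the single agent is vetoed by at most two members of the other group. The remaining members veto no subset of $X$.

Let $Z$ be a uniformly random subset of $\items$, and let $R=X\cap Z$. If an agent with valuation $v$ vetoes $R$, then $v(B\setminus Z)<\frac12$ for both of her MMS bundles $B$. By Proposition~\ref{pro:basic} and independence, this has probability at most $\frac14$. The event that a given agent does not veto $R$ is decreasing. So by Harris's inequality, with probability at least $\frac9{16}$ no member of the group vetoes $R$.

The set $X\setminus R$ has the same distribution as $R$. As $\frac9{16}>\frac12$, there is an outcome in which neither $R$ nor $X\setminus R$ is vetoed. The single agent values one of these two sets at least $\frac12$. Give it to her, and give all other items to the other group.
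\end{proof}

\subsection{Random halving with four coins}

We prove Theorem~\ref{thm:32}. The following lemma improves on Harris's inequality when there are only four variables.

\begin{lemma}
\label{lem:four}
Consider at most four independent $0/1$ random variables. For $i\in\{1,2,3\}$, let $F_i$ and $F_i'$ be increasing events that depend on disjoint sets of variables and satisfy $\Pr[F_i]+\Pr[F_i']=1$. Let $L_i=F_i\cap F_i'$. Then with probability larger than $\frac7{16}$, none of $L_1,L_2,L_3$ occurs.
\end{lemma}

\begin{proof}
We discard constant variables. Let $P$ be the probability in question. Write $\Pr[F_i]=\frac12+g_i$, so that $\Pr[L_i]=\frac14-g_i^2$, and let $\gamma=\sqrt{g_1^2+g_2^2+g_3^2}$. Then
\begin{equation}
\label{eq:product}
\prod_{i=1}^3(1-\Pr[L_i])=\prod_{i=1}^3\left(\frac34+g_i^2\right)\ge\frac{27}{64}+\frac9{16}\gamma^2.
\end{equation}
If $\gamma>\frac16$ then this exceeds $\frac7{16}$, and Harris's inequality completes the proof. So assume that $\gamma\le\frac16$.

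We first find a variable that has a substantial effect on the three events together. Let $\sigma_j$ be the standard deviation of the variable $x_j$, and let $w_{ij}=\sigma_jI_j(L_i)$. Fix $i$, and write $q=\Pr[F_i]$. As $F_i$ and $F_i'$ depend on disjoint sets of variables,
$$I_j(L_i)=(1-q)I_j(F_i)+qI_j(F_i'),$$
and at most one of the two terms is nonzero. Using $\sigma_j\ge2\sigma_j^2$ and the Efron--Stein inequality,
$$\sum_jw_{ij}\ge2\big((1-q)\cdot q(1-q)+q\cdot q(1-q)\big)=\frac12-2g_i^2.$$
Moreover, $\sigma_jI_j(F_i)$ is the standard deviation of $\Pr[F_i\mid x_j]$, and so it is at most $\frac12$. The same holds for $F_i'$. Hence
$$w_{ij}\le\frac12\max(q,1-q)\le\frac14+\frac\gamma2.$$

Summing over $i$ gives $\sum_{i,j}w_{ij}\ge\frac32-2\gamma^2$. There are at most four variables, so some $j$ satisfies
$$w_{1j}+w_{2j}+w_{3j}\ge s:=\frac38-\frac{\gamma^2}{2}.$$
Fix this $j$, and abbreviate $x_j$, $\sigma_j$ and $w_{ij}$ as $x$, $\sigma$ and $w_i$. Rename the events so that $w_1$ is the largest of $w_1,w_2,w_3$. Then $\frac s3\le w_1\le\frac14+\frac\gamma2$. The function $w(s-w)$ is concave in $w$, and its values at the two ends of this interval are
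$$\frac29s^2\ge\frac1{32}-\frac{\gamma^2}{12}
\qquad\text{and}\qquad
\frac1{32}-\frac\gamma{16}-\frac38\gamma^2-\frac14\gamma^3.$$
Since $\gamma\le\frac16$, it follows that
\begin{equation}
\label{eq:w}
w_1(w_2+w_3)\ge w_1(s-w_1)\ge\frac1{32}-\frac\gamma{16}-\frac5{12}\gamma^2.
\end{equation}

We now condition on $x$. Let $a_i(x)=1-\Pr[L_i\mid x]$. This is a non-increasing function of $x$, and $w_i=\sigma(a_i(0)-a_i(1))$. Let $m_i=\frac12(a_i(0)+a_i(1))$. We have $a_i(0)\ge\E[a_i]\ge\frac34$. One of $F_i$ and $F_i'$ does not depend on $x$, and its probability is at most $\frac23$, so $a_i(1)\ge\frac13$. Hence $m_i\ge\frac{13}{24}$.

Harris's inequality for the remaining variables gives $P\ge\E[a_1a_2a_3]$. Any two functions $a$ and $b$ of $x$ satisfy
$$\E[ab]=\E[a]\,\E[b]+\sigma^2(a(0)-a(1))(b(0)-b(1)).$$
In particular, $\E[a_2a_3]\ge\E[a_2]\,\E[a_3]$. Apply the identity once more, with $a=a_1$ and $b=a_2a_3$, and observe that $\sigma(b(0)-b(1))=w_2m_3+w_3m_2$. This gives
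$$P\ge\E[a_1]\,\E[a_2]\,\E[a_3]+\frac{13}{24}\,w_1(w_2+w_3).$$
Substituting~\eqref{eq:product} and~\eqref{eq:w},
$$P-\frac7{16}\ \ge\ \frac1{768}-\frac{13}{384}\gamma+\frac{97}{288}\gamma^2\ \ge\ \frac{1-26\gamma+256\gamma^2}{768}.$$
The last expression is positive, because $26^2<4\cdot256$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:32}]
If one group has no agents, give all items to the other group. Otherwise, by duplicating agents, we may assume that the first group has exactly three agents and the second has exactly two. We write $R$ for the bundle of the second group.

Let $B$ be an MMS bundle of an agent with valuation $v$. Order the subsets of $B$ by their value under $v$, breaking ties by a fixed linear order that extends inclusion. The resulting linear order also extends inclusion. An allocation cuts $B$ into two parts, which are different sets because $B\ne\emptyset$. We say that the agent \emph{loses} $B$ if the part of her own group precedes the other part. This notion has three properties.
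\begin{enumerate}
\item An agent who does not lose $B$ gets value at least $\frac12v(B)\ge\frac12$.
\item The event of losing $B$ depends only on $R\cap B$. It is increasing in $R$ for agents of the first group, and decreasing in $R$ for agents of the second group.
\item The agent loses $B$ under exactly one of the two choices $R$ and $\items\setminus R$.
\end{enumerate}

For $p\in[0,1]^{\items}$, let $R$ contain each item $e$ independently with probability $p_e$. Let $f_i(p)$ be the expected number of MMS bundles that agent $i$ loses, minus~$1$. This is a polynomial in $p$, and by the third property $f_i(\mathbf 1-p)=-f_i(p)$.

We use the standard description of signed interval partitions by points of a sphere~\cite{HR65}. Number the items as $1,\ldots,m$. Given $z=(z_1,\ldots,z_5)\in S^4$, cut $[0,m]$ into five consecutive intervals of lengths $mz_1^2,\ldots,mz_5^2$. Let $p_e(z)$ be the length of the part of $[e-1,e]$ that is covered by the intervals with $z_j>0$. Then $p(z)$ is continuous in $z$, and $p(-z)=\mathbf 1-p(z)$. As there are four cut points, at most four coordinates of $p(z)$ are outside $\{0,1\}$.

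By the Borsuk--Ulam theorem, there is a $z$ such that $f_i(p(z))=0$ for the three agents of the first group and for one agent of the second group. Replacing $z$ by $-z$ if necessary, we also have $f_i(p(z))\le0$ for the fifth agent. Draw $R$ according to $p(z)$.

For an agent of the second group, the events of losing her two bundles are independent, and their probabilities sum to at most $1$. So she loses both with probability at most $\frac14$. By Harris's inequality, with probability at least $\frac9{16}$ no agent of the second group loses both bundles. By Lemma~\ref{lem:four}, with probability larger than $\frac7{16}$ no agent of the first group loses both bundles. These probabilities sum to more than $1$, so in some outcome every agent has an MMS bundle that she does not lose. By the first property, this outcome is a $\frac12$-MMS allocation.
\end{proof}

\subsection{Tight examples for small groups}

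\begin{proof}[Proof of Proposition~\ref{pro:small}]
Each example has four items, and we write additive valuations as vectors.

\emph{Sizes $(1,1)$.} Arrange the items in a two by two matrix. One agent values a set by the largest number of its items in a row, and the other by the largest number of its items in a column. These are XOS valuations with MMS $2$. Every row meets every column, so one of the agents gets value at most $1$.

\emph{Sizes $(3,1)$.} The single agent has the valuation $(1,1,1,1)$, and the members of the other group have the valuations
$$v^1=(0,1,2,1),\qquad v^2=(2,0,1,1),\qquad v^3=(1,2,0,1).$$
Every MMS is $2$. If the single agent gets value more than $1$, then the other group receives at most two items. But the pairs $\{1,2\}$ and $\{1,4\}$ have value $1$ under $v^1$, the pairs $\{2,3\}$ and $\{2,4\}$ have value $1$ under $v^2$, and the pairs $\{1,3\}$ and $\{3,4\}$ have value $1$ under $v^3$.

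\emph{Sizes $(2,2)$.} The first group has the valuations $v^1$ and $v^2$ above. The second group has the valuations $(1,1,1,1)$ and $v^4=(1,0,2,1)$. Again every MMS is $2$. For all agents to get value more than $1$, each group must receive two items, and the first group must receive $\{1,3\}$ or $\{3,4\}$. The second group then receives $\{2,4\}$ or $\{1,2\}$, and both have value $1$ under $v^4$.

\emph{Sizes $(2,1)$.} The single agent has the valuation $(1,1,2,2)$, and the other two agents have the valuations $(1,1,1,3)$ and $(1,1,3,1)$. Every MMS is $3$. If the single agent gets value more than $2$, then she receives at least two items, including item $3$ or item $4$. The agent who values that item at $3$ then gets value at most $2$. Hence $\rho_A(2,1)\le\frac23$.

For the matching lower bound, decrease item values so that every MMS bundle has value exactly $1$ to its owner. For $i\in\{1,2\}$, name the MMS bundles of member $i$ of the larger group as $B_i$ and $B_i'$, so that the other member values $B_i$ at least $1$. If the single agent values some $B_i'$ at least $\frac23$, give her $B_i'$ and give $B_i$ to the group. Otherwise she values each of $B_1$ and $B_2$ more than $\frac43$, and so she values $B_1\cap B_2$ more than $\frac23$. Give her $B_1\cap B_2$. The group keeps both $B_1'$ and $B_2'$.
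\end{proof}

\subsection{Several groups}
\label{sec:severalproof}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
Let $\rho=\frac1{12\sqrt n}$. We maintain a number $\ell$, initially equal to $k$, such that at most $\ell-1$ single agents remain, and every remaining agent has $\ell$ disjoint bundles of value at least $1$ among the remaining items. As long as some single agent values a remaining item at least $\rho$, give it to her, remove her, and decrease $\ell$ by one. Every other agent has at most one bundle containing that item, so the invariant is preserved. If no single agent remains, give all remaining items to the large group.

Otherwise $\ell\ge2$, and every remaining item has value less than $\rho$ for every remaining single agent. Let $R$ contain each remaining item independently with probability $8\rho$. The large group receives the remaining items that are not in $R$.

Consider a member of the large group, with valuation $v$, and one of her $\ell$ bundles $B$. If $v(B\setminus R)<\rho$, then $v(B\cap R)>(1-\rho)v(B)$. By Markov's inequality, this has probability at most $\frac{8\rho}{1-\rho}\le\frac{8}{11\sqrt n}$. She has at least two disjoint bundles, so she gets value less than $\rho$ with probability at most $\frac{64}{121n}$.

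For a remaining single agent with valuation $v$, the quantity $v(R)/\rho$ is a sum of independent variables in $[0,1]$, and its mean $\mu$ is at least $8\ell$. By the Chernoff bound, it is smaller than $\frac\mu2$ with probability at most $e^{-\mu/8}\le e^{-\ell}$.

As $\frac{64}{121}+(\ell-1)e^{-\ell}<1$, there is an outcome in which all members of the large group get value at least $\rho$, and every remaining single agent values $R$ at least $4\ell\rho$. Divide $R$ by bag filling: add items to a bag until some unserved single agent values it at least $\rho$, give her the bag, and repeat. Every bag has value less than $2\rho$ for every agent who is still unserved, and fewer than $\ell$ bags are needed. So all single agents are served. Leftover items can be allocated arbitrarily.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:several}]
Take disjoint sets of items $Y$ and $X$, with $|Y|=k$ and $|X|=kt$. All item values are $0$ or $1$. Each of the first $k-2$ single agents values the items of $Y$, and has MMS $1$. The last single agent values the items of $X$, and has MMS $t$. For every choice of $k-2$ items of $Y$ and two items of $X$, the large group has a member who values exactly these $k$ items, and her MMS is $1$. The size of the large group is $\binom k2\binom{kt}{2}\le\frac{k^4t^2}{4}\le n$.

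Suppose that all agents get positive value. Then the first $k-2$ single agents hold at least $k-2$ items of $Y$. If the last single agent held two items of $X$, some member of the large group would get value $0$. Hence the last single agent gets value at most $1$.
\end{proof}

\end{document}
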